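# A short proof of the Fels–Kaup theorem on local tube realizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a class of compact homogeneous CR-manifolds, Fels and Kaup proved that two local tube realizations are globally affinely equivalent exactly when the associated abelian Lie algebras are conjugate. We give a short, self-contained proof under the same hypotheses. The main step is to show that a certain holomorphic determinant cannot disconnect the manifold. We deduce this directly from the finite dimension of the symmetry algebra, using the implicit function theorem in place of CR-minimality and stratifications of analytic sets.

**Mathematics Subject Classification.** Primary 32V05; Secondary 32V40, 32M25.

## 1. Introduction

A *tube* in $\mathbb C^n$ is a submanifold $\mathbb R^n+iF$ with base $F\subset\mathbb R^n$. The CR-structure of a tube does not in general determine the affine geometry of its base. For example, Dadok and Yang [4] found that for $n\ge2$ the closed tubes in $\mathbb C^n$ that are locally CR-equivalent to the sphere fall into $n+2$ affine classes. One would therefore like to describe all the ways of realizing a given CR-manifold germ $(M,a)$ as a tube.

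Fels and Kaup [5] turned this into a question of Lie theory. The real translations of a tube realization pull back to an abelian subalgebra $\mathfrak v$ of $\mathfrak g=\mathfrak{hol}(M,a)$. Suppose that $M$ is homogeneous, that it is closed and generic in a compact complex manifold $Z$, and that its local CR-automorphisms extend to automorphisms of the pair $(Z,M)$. Theorem 7.1 of [5] then says: *the algebra $\mathfrak g$ has finite dimension, and two tube realizations are globally affinely equivalent exactly when their subalgebras are conjugate under the group $\operatorname{Glob}(M,a)$.* The classification of tube realizations of hyperquadrics in [6] is based on this result.

The difficult direction is that conjugacy implies equivalence. It rests on the connectedness of the set of points of $M$ at which $\mathfrak v$ spans the tangent space of $Z$ over $\mathbb C$. In [5], which contains the only earlier proof known to us, this takes two stages. First, $M$ has to be minimal. This follows from the structure theory of tubes in Section 3 of that paper, which starts with a computation of iterated brackets. Second, Lemma 2.2 there shows that a complex-analytic set cannot disconnect a minimal generic submanifold. Its proof descends through the successive singular loci of a complex-analytic set, and then through those of a real-analytic set.

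We replace both stages by one elementary argument. If the zeros of a holomorphic function disconnect $M$, then solving a suitable derivative of that function for one coordinate produces a nonconstant holomorphic function $u$ that is real on an open piece of $M$. The vector fields $u^m\,\partial/\partial z_1$ then make $\mathfrak g$ infinite-dimensional. The holomorphic tangent bundle of $M$ plays no part in this argument.

The use of an exponential map, the reduction to connectedness and the argument for the converse direction are due to Fels and Kaup. We reprove what we need of them and assume no result of [5]. Multiplying a vector field by real-valued CR-functions is a known device, used by Baouendi, Ebenfelt and Rothschild [1] for nowhere minimal manifolds. Passing to a derivative of lowest order is a standard way to place a zero set inside a smooth hypersurface. Our contribution is to combine these two devices so that minimality is never needed.

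Section 2 contains the definitions, and Section 3 the connectedness lemma. In Section 4 we extend a local tube realization to a closed tube. The theorem follows in Section 5.

## 2. Preliminaries and notation

**CR-manifolds.** Throughout, $Z$ is a connected complex manifold of dimension $n$. By $M\subset Z$ we denote a connected real-analytic submanifold that is *generic*, meaning $T_pM+iT_pM=T_pZ$ for all $p\in M$. All CR-isomorphisms are bianalytic. We call $M$ *homogeneous* if its CR-automorphisms act transitively.

For $a\in M$, let $\operatorname{Aut}(M,a)$ be the group of CR-automorphisms of the germ $(M,a)$. Let $\mathfrak g=\mathfrak{hol}(M,a)$ be the real Lie algebra of germs at $a$ of holomorphic vector fields $\xi$ on $Z$ with $\xi(p)\in T_pM$ for $p\in M$. The maps $\exp(\operatorname{ad}\xi)$, $\xi\in\mathfrak g$, generate the group $\operatorname{Int}(\mathfrak g)$. Following [5], we write
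$$\operatorname{Glob}(M,a)\subset\operatorname{Aut}(\mathfrak g)$$
for the group generated by $\operatorname{Int}(\mathfrak g)$ and the push-forwards $g_*$, $g\in\operatorname{Aut}(M,a)$.

We use two basic facts about generic real-analytic submanifolds, see [2]. A holomorphic map on a domain is determined by its values on any nonempty open piece of such a submanifold in the domain. A CR-isomorphism between germs of such submanifolds extends to a biholomorphism of the ambient germs.

**Lie groups.** For compact $Z$ we use the theorem of Bochner and Montgomery [3], as does [5]: with the compact-open topology, $\operatorname{Aut}(Z)$ is a second countable complex Lie group acting holomorphically on $Z$. Its one-parameter subgroups are the flows $\exp(t\xi)$ of the holomorphic vector fields $\xi$ on $Z$.

We also use two facts from elementary Lie theory. A locally closed subgroup of a Lie group is a closed Lie subgroup. If a second countable Lie group acts transitively on a connected manifold, then so does its identity component.

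**Tube realizations.** The base of a tube is always a connected real-analytic submanifold of $\mathbb R^n$. A *tube realization* of $(M,a)$ is a CR-isomorphism $\varphi:(M,a)\to(S,c)$ onto a germ of a tube $S\subset\mathbb C^n$. We regard $\varphi$ as a holomorphic chart of $Z$ and put
$$\xi_j:=\varphi^*(\partial/\partial z_j),\qquad \mathfrak v:=\mathbb R\xi_1+\dots+\mathbb R\xi_n\subset\mathfrak g. \tag{2.1}$$
The realization is said to be *given by* the abelian subalgebra $\mathfrak v$.

**Global affine equivalence.** The affine transformations of the base and the real translations generate the group
$$\mathcal A:=\{z\mapsto Lz+c:\ L\in\operatorname{GL}(n,\mathbb R),\ c\in\mathbb C^n\}.$$
For a tube $S$ put $[S]:=\{(S,c):c\in S\}$. These sets form a base of connected open sets for a topology on the set of all tube germs. Two tube germs, or two realizations with these germs as targets, are *globally affinely equivalent* if some $h\in\mathcal A$ maps the connected component of one onto that of the other [5, Definition 6.1].

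If the tubes $T,T'$ are closed in $\mathbb C^n$, then
$$(T,c),\ (T',c')\text{ are globally affinely equivalent}\iff h(T')=T\text{ for some }h\in\mathcal A. \tag{2.2}$$
To see this, let a tube $S$ have a germ in common with $T$. The set of points of $S$ at which the germs of $S$ and $T$ agree is open in $S$. A limit point $s\in S$ of this set lies in $T$. By the identity theorem, local defining functions of $T$ vanish on $S$ near $s$. As $\dim S=\dim T$, the germs also agree at $s$. Hence every $[S]$ is either contained in $[T]$ or disjoint from it. So $[T]$ is a connected component, as is $[T']$, and (2.2) follows.

## 3. Zero sets in manifolds of tube type

**3.1 Lemma.** *Suppose that, for every $p\in M$, the germ $(M,p)$ has a tube realization and $\mathfrak{hol}(M,p)$ has finite dimension. Let $\delta\not\equiv0$ be a holomorphic section of a line bundle on $Z$. Then $\{p\in M:\delta(p)\ne0\}$ is connected.*

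*Proof.* This set is open, and it is dense in $M$ because $M$ is generic. Suppose that it is the disjoint union of nonempty open sets $U_1,U_2$. Their closures in $M$ cover $M$, so
$$B:=\overline U_1\cap\overline U_2$$
is nonempty. The section $\delta$ vanishes on $B$, and
$$W\setminus B\ \text{ is disconnected for every open }W\subset M\text{ that meets }B. \tag{$*$}$$
Indeed, $W\setminus B$ is the disjoint union of the open sets $W\setminus\overline U_1$ and $W\setminus\overline U_2$. These contain the nonempty sets $W\cap U_2$ and $W\cap U_1$, respectively.

Use a tube realization at a point of $B$ as a chart. We may then work in a domain $\Omega\subset\mathbb C^n$ that meets $B$, in which $M$ coincides with a tube $S$ and $\delta$ is a nonzero holomorphic function.

Among the partial derivatives of $\delta$ that do not vanish identically on $B\cap\Omega$, choose one of lowest order. This order is positive. After renumbering the coordinates, the chosen derivative is $\partial f/\partial z_1$, where $f$ is holomorphic and vanishes on $B\cap\Omega$. Fix $p\in B\cap\Omega$ with $(\partial f/\partial z_1)(p)\neq0$. By the implicit function theorem there is a polydisc $\Delta\subset\Omega$ about $p$ in which $f$ has the same zeros as a holomorphic function
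$$u(z)=z_1-k(z_2,\dots,z_n).$$
Thus $u=0$ on $B\cap\Delta$, and $u(z+te_1)=u(z)+t$ for $e_1=(1,0,\dots,0)$.

Since $S$ is invariant under real translations, $S\cap\{\operatorname{Re}u=0\}$ is a hypersurface of $S$ transversal to $e_1$. Take a small connected open neighbourhood $N$ of $p$ in this hypersurface and a small $\varepsilon>0$. Then $(w,t)\mapsto w+te_1$ identifies $N\times(-\varepsilon,\varepsilon)$ with an open neighbourhood $W\subset\Delta$ of $p$ in $M$. On $W$ we have $\operatorname{Re}u=t$, and therefore
$$B\cap W\subset N\times\{0\}.$$

Suppose that $u(w)\ne0$ for some $w\in N$. Then $(w,0)\notin B$. This point and the two halves $N\times(-\varepsilon,0)$ and $N\times(0,\varepsilon)$ together form a connected dense subset of $W\setminus B$, contrary to $(*)$.

Hence $u=0$ on $N$, and so $u=t$ on $W$. The holomorphic vector fields
$$u^m\,\partial/\partial z_1,\qquad m=0,1,2,\dots,$$
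take the values $t^me_1\in\mathbb R^n$ on $W$. They are therefore tangent to $M$, and their germs at $p$ are linearly independent. This contradicts $\dim\mathfrak{hol}(M,p)<\infty$. $\square$

The example $M=\mathbb R\subset\mathbb C$, $\delta(z)=z$, shows that the assumption on the dimension cannot be omitted.

## 4. Globalization of tube realizations

In this section $Z$ is compact, and $M$ is homogeneous and closed in $Z$. We put
$$G:=\{g\in\operatorname{Aut}(Z):g(M)=M\}$$
and assume the extension property introduced in [5]:

**Condition P.** *For all $p,q\in M$, each CR-isomorphism $(M,p)\to(M,q)$ is induced by an element of $G$.*

As $M$ is closed, $G$ is a closed Lie subgroup of $\operatorname{Aut}(Z)$. By Condition P it acts transitively on $M$.

**4.1 Lemma.** *Taking germs at $a$ identifies the Lie algebra of $G$, viewed as an algebra of vector fields on $Z$, with $\mathfrak g$. In particular $\dim\mathfrak g<\infty$. Moreover,*
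$$\operatorname{Glob}(M,a)=\{g_*:g\in G\}.$$

*Proof.* Taking germs maps the Lie algebra of $G$ injectively into $\mathfrak g$. Surjectivity follows from a standard closed graph argument. Let $\xi\in\mathfrak g$ have the local flow $\theta_t:D\to Z$, $|t|<\varepsilon$, where $D\subset Z$ is a domain containing $a$. By Condition P, $\theta_t=g_t|_D$ for a unique $g_t\in G$. The identity theorem gives $g_{s+t}=g_sg_t$ for small $s,t$. After decreasing $\varepsilon$, we can therefore extend $t\mapsto g_t$ to a group homomorphism $\mathbb R\to G$.

Over $(-\varepsilon,\varepsilon)$, the graph $\Gamma\subset\mathbb R\times G$ of this homomorphism is defined by the closed condition $g|_D=\theta_t$. So $\Gamma$ is a locally closed subgroup, and hence a Lie subgroup. It is uncountable and thus has positive dimension. As it projects injectively to $\mathbb R$, it has a one-parameter subgroup of the form $t\mapsto(t,\exp(t\eta))$, with $\eta$ in the Lie algebra of $G$. Then $g_t=\exp(t\eta)$, so $\eta$ extends $\xi$.

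It follows that the identity component $G^0$ induces $\operatorname{Int}(\mathfrak g)$ on $\mathfrak g$. By Condition P, the isotropy group $G_a$ is identified with $\operatorname{Aut}(M,a)$. Since $G^0$ is transitive on $M$, we have $G=G^0G_a$, which proves the last assertion. $\square$

From now on we regard the elements of $\mathfrak g$ as vector fields on $Z$. Let $\varphi:(M,a)\to(S,0)$ be a tube realization, with $\xi_j$ and $\mathfrak v$ as in (2.1). For $z\in\mathbb C^n$ put
$$\xi_z:=z_1\xi_1+\dots+z_n\xi_n,\qquad \psi(z):=\exp(\xi_z)(a).$$
Let $M_{\mathfrak v}$ be the set of all $p\in M$ at which the values of the fields in $\mathfrak v$ span $T_pZ$ over $\mathbb C$.

**4.2 Proposition.** *The map $\psi:\mathbb C^n\to Z$ is locally biholomorphic and extends $\varphi^{-1}$. The connected component $T$ of $0$ in $\psi^{-1}(M)$ is a closed tube with*
$$(T,0)=(S,0)\qquad\text{and}\qquad\psi(T)=M_{\mathfrak v}.$$

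*Proof.* In the chart $\varphi$ the field $\xi_z$ is constant with value $z$. Hence $\psi=\varphi^{-1}$ near $0$. The $\xi_j$ commute, so $z\cdot p:=\exp(\xi_z)(p)$ defines a holomorphic action of $\mathbb C^n$ on $Z$. The subgroup $\mathbb R^n$ preserves $M$ by Lemma 4.1.

The differential at $c$ of an orbit map $z\mapsto z\cdot p$ sends $e_j$ to $\xi_j(c\cdot p)$. Its rank is independent of $c$, because $(c+z)\cdot p=c\cdot(z\cdot p)$. For $p\in M_{\mathfrak v}$ the orbit map is therefore locally biholomorphic, and the $\xi_j$ are independent over $\mathbb C$ at every point of its image.

For such $p$, let $T_p$ be the component of $0$ in the closed real-analytic submanifold $\{z:z\cdot p\in M\}$. It is invariant under $\mathbb R^n$ and hence is a closed tube. Its image $T_p\cdot p$ is an open neighbourhood of $p$ in $M_{\mathfrak v}$. Since $T=T_a$, it only remains to prove $T_a\cdot a=M_{\mathfrak v}$.

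If $q=c\cdot p$ with $c\in T_p$, then $T_q=T_p-c$, and so $T_q\cdot q=T_p\cdot p$. The open sets $T_p\cdot p$ thus form a partition of $M_{\mathfrak v}$. By homogeneity and Lemma 4.1, we may apply Lemma 3.1 to the section
$$\delta=\xi_1\wedge\dots\wedge\xi_n$$
of $\bigwedge^n_{\mathbb C}TZ$, which is nonzero at $a$. Hence $M_{\mathfrak v}$ is connected, and the partition has a single member. $\square$

## 5. Conjugacy under $\operatorname{Glob}(M,a)$

**5.1 Theorem** (Fels and Kaup [5, Theorem 7.1]). *Suppose that $M$ is a closed, generic and homogeneous CR-submanifold of a compact complex manifold $Z$, and that Condition P holds. Let $a\in M$. Then $\mathfrak g=\mathfrak{hol}(M,a)$ has finite dimension. Tube realizations of $(M,a)$ given by abelian subalgebras $\mathfrak v,\mathfrak v'\subset\mathfrak g$ are globally affinely equivalent if and only if some $\lambda\in\operatorname{Glob}(M,a)$ maps $\mathfrak v'$ onto $\mathfrak v$.*

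*Proof.* The dimension is finite by Lemma 4.1. Let $\varphi,\varphi'$ be the two realizations. Translations of $\mathbb C^n$ change neither the subalgebras nor the equivalence classes, so we may assume $\varphi(a)=\varphi'(a)=0$. Form $\xi_z,\psi,T$ and $\xi'_z,\psi',T'$ as in Proposition 4.2. By (2.2) and Lemma 4.1, we have to show
$$h(T')=T\ \text{ for some }h\in\mathcal A\iff g_*\mathfrak v'=\mathfrak v\ \text{ for some }g\in G.$$

**'If'.** There is an $L\in\operatorname{GL}(n,\mathbb R)$ with $g_*\xi'_z=\xi_{Lz}$ for all $z\in\mathbb C^n$. From $a\in M_{\mathfrak v'}$ we get $g(a)\in M_{\mathfrak v}$. Proposition 4.2 therefore gives a point $c\in T$ with $g(a)=\psi(c)$. For $h(z):=Lz+c$ we obtain
$$g(\psi'(z))=\exp(\xi_{Lz})(g(a))=\psi(h(z)).$$
Since $g(M)=M$, the map $h$ sends $\psi'^{-1}(M)$ onto $\psi^{-1}(M)$. It sends $0$ into the component $T$, so $h(T')=T$.

**'Only if'.** Write $h(z)=Lz+c$, so that $c\in T$. The composition
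$$(M,a)\xrightarrow{\ \varphi'\ }(T',0)\xrightarrow{\ h\ }(T,c)\xrightarrow{\ \psi\ }(M,\psi(c))$$
is a CR-isomorphism. By Condition P it is induced by some $g\in G$. Then $g\circ\psi'=\psi\circ h$ holds on $T'$ near $0$, and hence on all of $\mathbb C^n$. Differentiating in a direction $x\in\mathbb R^n$ gives $g_*\xi'_x=\xi_{Lx}$ on the open set $\psi(\mathbb C^n)$, and hence on $Z$. Thus $g_*\mathfrak v'=\mathfrak v$. $\square$

**5.2 Remark.** The theorem is unchanged if arbitrary complex affine automorphisms are admitted in place of $\mathcal A$. Suppose that such a map, with linear part $L$, sends $T'$ onto $T$. Then $T$ is invariant under translation by $\mathbb R^n+L\mathbb R^n$. If $L$ were not real, this space would contain a complex line $\mathbb Cv$. The fields $z\mapsto f(z)v$, with $f$ holomorphic, would then all be tangent to $T$, contrary to $\dim\mathfrak g<\infty$.
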